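\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{\bfseries Theorem}[section]
\newtheorem{theorem}{\bfseries Theorem}
\newtheorem{prop}[thm]{\bfseries Proposition}
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{dfn}[thm]{\bfseries Definition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hh}{\widehat{H}(\mathcal{P})}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Poiss}{Poiss}

\title[An Elementary Approach to Poissonian Actions]{An Elementary Approach to Poissonian Actions of Polish Groups}
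\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Avraham-Re'em \& Roy that identifies the Poissonian actions of a Polish group with its measure preserving actions on the base space, including the stronger form of the theorem for positivity preserving representations. Conditioning on a single Poisson variable replaces the theory of infinitely divisible laws and the Banach--Lamperti Theorem. We also include direct proofs of their ergodicity criterion, of their spatial construction, and of its application to diffeomorphism groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A measure preserving transformation moves the points of a Poisson point process without changing their law. The resulting probability preserving transformation is its {\bf Poisson suspension}. Avraham-Re'em \& Roy \cite{AR} showed that suspensions can be recognized, for actions of arbitrary Polish groups, by the invariance of one subspace of $L^2$. The purpose of this work is to prove their theorem by elementary means. We begin with their definitions.

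Throughout, $(X,\cB,\mu)$ is a standard Borel space with a nonzero, non-atomic, $\sigma$-finite measure, and $\cB_\mu$ is the family of its sets of finite measure. The space $(\Omega,\cF,\PP)$ is a standard probability space, possibly with atoms. We write $\Poiss(\alpha)$ for the Poisson law of mean $\alpha$, which is the point mass at $\alpha$ when $\alpha$ is $0$ or $\infty$.

\begin{dfn}[Poisson point process]\label{dfn:ppp}
Random variables $\cP=\{P_A:A\in\cB\}$ on $(\Omega,\cF,\PP)$ form a {\bf Poisson point process} with {\bf base space} $(X,\cB,\mu)$ if each $P_A$ has law $\Poiss(\mu(A))$, and $P_{A\cup B}=P_A+P_B$ a.s. for disjoint $A,B$. The process is {\bf generative} if it generates $\cF$ modulo $\PP$.
\end{dfn}

Inside the real Hilbert space $L^2(\PP)$ put
$$H(\cP)=\overline{\mathrm{span}}\,\{P_A:A\in\cB_\mu\},\qquad \Hh=H(\cP)+\RR1.$$
These spaces coincide when $\mu$ is infinite, because $\|P_A/\mu(A)-1\|_2^2=1/\mu(A)$. Adjoining the constants lets us treat finite $\mu$ at the same time.

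\begin{dfn}[Poissonian action and its base]\label{dfn:action}
Let $\cP$ be generative. An action $\mathbf S:G\curvearrowright(\Omega,\cF,\PP)$ of a Polish group is {\bf Poissonian} if $H(\cP)$ is invariant under its Koopman representation. An action $\mathbf T:G\curvearrowright(X,\cB,\mu)$ is a {\bf base action} of $\mathbf S$ if
\begin{equation}\label{eq:base}
P_A\circ S_g=P_{T_g^{-1}A}\quad\text{a.s., for all }g\in G\text{ and }A\in\cB.
\end{equation}
\end{dfn}

Here is the main theorem. It is \cite[Theorem 1]{AR}, together with the more precise statements of \cite[\S4.2]{AR}. A representation $\mathbf U$ is {\bf unital} if every $U_g$ fixes $1$, and {\bf positivity preserving} if every $U_g$ maps nonnegative functions to nonnegative functions. Uniqueness always refers to equality almost everywhere for each group element.

\begin{theorem}[Avraham-Re'em \& Roy]\label{thm:main}
Let $\cP$ be a generative Poisson point process and let $G$ be a Polish group.
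\begin{enumerate}
\item Each action of $G$ on the base space is the base action of a unique Poissonian action. Isomorphic base actions give isomorphic Poissonian actions, whichever generative processes are used.
\item Each Poissonian action of $G$ has a unique base action.
\item Each unital positivity preserving unitary representation of $G$ on $\Hh$ is the restriction of the Koopman representation of a unique Poissonian action.
\end{enumerate}
\end{theorem}

The difficulty lies in recovering the base action. The proof in \cite{AR}, which adapts Roy's \cite[Proposition 4.4]{Roy09}, runs as follows. The elements of $\Hh$ are infinitely divisible. Their L\'evy measures are identified, and theorems on the supports of infinitely divisible laws show that the induced operators on $L^2(\mu)$ preserve positivity and integrals. The Banach--Lamperti Theorem then produces the transformations.

We use instead the inequality
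$$0\leq\Cov(W,P_B)\leq\EE W\qquad\text{for }0\leq W\in\Hh\text{ and }B\in\cB_\mu,$$
which holds because $\EE[W\mid P_B]$ is a nonnegative affine function of $P_B$. Applied to $U_gP_A$ and to $U_g^{-1}P_B$, it shows that $U_gP_A$ is represented by a function $f$ on $X$ with $0\leq f\leq1$ and $\int f\leq\int f^2$. Such a function is an indicator, so $U_g$ permutes the variables $P_A$.

The inequality restates Roy's description of the nonnegative elements of $\Hh$, and the idea of using both an operator and its adjoint is also his \cite[Proposition 4.4]{Roy09}. Our contribution is the proof by conditioning and the direct passage to indicators. Apart from textbook measure theory, the only result quoted in the proof of Theorem \ref{thm:main} is von Neumann's theorem on isomorphisms of measure algebras. In particular, we do not need to realize $\cP$ as a random measure.

Three further results of \cite{AR} also have short direct proofs. We include them to complete the picture; they are not used for Theorem \ref{thm:main}, and their ingredients are known. The first is \cite[Theorem 2]{AR}. We call a probability preserving action {\bf weakly mixing} if its product with every ergodic probability preserving action is ergodic.

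\begin{theorem}\label{thm:erg}
For a Poissonian action $\mathbf S$ with base action $\mathbf T$, the following conditions are equivalent:
\begin{enumerate}
\item ergodicity of $\mathbf S$;
\item weak mixing of $\mathbf S$;
\item every $\mathbf T$-invariant set has measure $0$ or $\infty$.
\end{enumerate}
\end{theorem}

The case $G=\mathbb Z$ goes back to Marchat; see \cite[\S3]{Roy09} for its history. The proof in \cite{AR} uses the chaos decomposition and a theorem of Parreau \& Roy \cite{PR}. We combine the least-norm argument of Alaoglu \& Birkhoff \cite{AB} with the familiar fact that a Poisson process is nearly independent on nearly disjoint sets.

The second is \cite[Theorems 3 and 4]{AR}. For a Polish space $X$, let $\mathbf F(X)$ be the space of its closed subsets. It is a standard Borel space for the Effros $\sigma$-algebra, generated by the events $\{F:F\cap O=\emptyset\}$ with $O$ open. A measure is {\bf locally finite} if each point has a neighborhood of finite measure.

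\begin{theorem}\label{thm:spatial}
For every Polish space $X$ there are Borel maps $\Xi_A:\mathbf F(X)\to\mathbb Z_{\geq0}\cup\{\infty\}$, $A\in\cB$, with the following properties. Let $\mu$ be non-atomic and locally finite.
\begin{enumerate}
\item Exactly one probability measure $m$ on $\mathbf F(X)$ makes $\{\Xi_A\}$ a Poisson point process with base space $(X,\cB,\mu)$, and this process is generative.
\item If $\mathbf T$ is a continuous $\mu$-preserving action of a Polish group on $X$, then $(g,F)\mapsto T_gF$ is a spatial Poissonian action on $(\mathbf F(X),m)$ with base action $\mathbf T$.
\end{enumerate}
\end{theorem}

Hoareau \& Le Ma\^{\i}tre have already given a streamlined treatment of the spatial suspension \cite[\S6]{HL}, and we claim no novelty for this construction. The third result is \cite[Theorem 7]{AR}.

\begin{theorem}\label{thm:diff}
Let $M$ be a compact connected smooth manifold without boundary, of dimension $d\geq1$, and let $1\leq r\leq\infty$. Then $\mathrm{Diff}^r(M)$ has a free, weakly mixing, probability preserving spatial action.
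\end{theorem}

\section{General preliminaries}

Except in the spatial constructions, we identify sets and maps that agree almost everywhere. The group $\Aut(X,\cB,\mu)$ of invertible measure preserving transformations carries the weakest topology in which the maps $T\mapsto TA$, $A\in\cB_\mu$, are continuous for the metric $\mu(A\triangle B)$. The same convention applies to $(\Omega,\cF,\PP)$.

An {\bf action} of a Polish group is a continuous homomorphism $g\mapsto T_g$ into such a group. Its {\bf Koopman representation} is $f\mapsto f\circ T_g^{-1}$. Unitary representations, Koopman representations among them, are strongly continuous. A {\bf spatial action} is an everywhere defined Borel action that preserves the measure. It determines an action in the previous sense, since Borel homomorphisms of Polish groups are continuous.

We use the following classical fact; see \cite{vN} or \cite[\S15.C]{Kec}.

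\begin{thm}[von Neumann]\label{thm:vN}
Every measure preserving Boolean isomorphism between the measure algebras of two standard Borel spaces with finite measures is induced by an isomorphism of the measure spaces, unique up to a null set.
\end{thm}

Its $\sigma$-finite version follows by cutting the space into pieces.

\begin{lem}\label{lem:vN}
Let $A\mapsto A'$ be a bijection of $\cB_\mu$ such that $\mu(A'\cap B')=\mu(A\cap B)$ for all $A,B$. Then there is a unique $T\in\Aut(X,\cB,\mu)$ with $TA=A'$ for all $A\in\cB_\mu$.
\end{lem}

\begin{proof}
The bijection and its inverse preserve measure and disjointness. They also preserve inclusion, since $A\subset B$ means $\mu(A\cap B)=\mu(A)$. Partition $X$ into sets $X_n\in\cB_\mu$. The sets $X_n'$ are disjoint, and they cover $X$ because $\sum_n\mu(A'\cap X_n')=\mu(A')$ for every $A'$. The bijection restricts to an order isomorphism, hence a Boolean isomorphism, from the subsets of $X_n$ onto those of $X_n'$. By Theorem \ref{thm:vN} this restriction is induced by a unique isomorphism $X_n\to X_n'$. Glue these maps to obtain $T$. Then $TA=\bigcup_n(A\cap X_n)'\subset A'$, and the two sides have the same measure.
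\end{proof}

\section{Basic properties of Poisson point processes}

Independence is not assumed in Definition \ref{dfn:ppp}. It is supplied by a theorem of R\'enyi \cite{Ren}, whose standard proof we recall (cf. \cite[\S3.4]{Kin}).

\begin{lem}[R\'enyi]\label{lem:renyi}
If $A_1,\dots,A_k\in\cB_\mu$ are disjoint, then $P_{A_1},\dots,P_{A_k}$ are independent.
\end{lem}

\begin{proof}
Cut each $A_i$ into $n$ pieces $A_{ij}$ of equal measure. The events $\{P_{A_{ij}}=0\}$ are independent: by additivity, any subfamily of them occurs with probability $\exp(-\sum\mu(A_{ij}))$, the sum running over that subfamily. Hence the variables $Y_i=\#\{j:P_{A_{ij}}>0\}$ are independent. Now $Y_i\leq P_{A_i}$ and
$$\EE(P_{A_i}-Y_i)=\mu(A_i)-n\big(1-e^{-\mu(A_i)/n}\big)\xrightarrow[n\to\infty]{}0,$$
and independence passes to limits in $L^1$.
\end{proof}

It follows that for $A,B\in\cB_\mu$,
\begin{equation}\label{eq:cov}
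\Cov(P_A,P_B)=\mu(A\cap B),\qquad
\PP(P_A\neq P_B)\leq\mu(A\triangle B)=\Var(P_A-P_B).
\end{equation}
By the first identity, $1_A\mapsto P_A-\mu(A)$ extends to a linear isometry $I:L^2(\mu)\to L^2(\PP)$, and $\Hh=\RR1\oplus I(L^2(\mu))$. Thus each $W\in\Hh$ can be written as $W=\EE W+I(f)$, and then
\begin{equation}\label{eq:kernel}
\Var W=\int_Xf^2\,d\mu,\qquad \Cov(W,P_B)=\int_Bf\,d\mu\quad(B\in\cB_\mu).
\end{equation}

A {\bf cylinder} is an event $\{(P_{A_1},\dots,P_{A_k})\in C\}$ with $A_i\in\cB_\mu$ and $C\subset\mathbb Z^k$. Sets of infinite measure contribute only constant variables. So for a generative process the cylinders form a dense subalgebra of the measure algebra of $\Omega$.

\begin{lem}[Lifting]\label{lem:lift}
Let $\cP,\cP'$ be generative Poisson point processes on $\Omega,\Omega'$, and let $\psi:X\to X'$ be an isomorphism of their base spaces. There is a unique isomorphism of probability spaces $\psi_*:\Omega\to\Omega'$ such that $P'_A\circ\psi_*=P_{\psi^{-1}A}$ for all $A\in\cB'$.
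\end{lem}

\begin{proof}
By additivity and Lemma \ref{lem:renyi}, the joint law of finitely many counts depends only on the measures of the cells cut out by the corresponding sets. Therefore
$$\{(P'_{A_1},\dots,P'_{A_k})\in C\}\longmapsto\{(P_{\psi^{-1}A_1},\dots,P_{\psi^{-1}A_k})\in C\}$$
is a well defined, measure preserving Boolean isomorphism between the two algebras of cylinders. By density it extends uniquely to the measure algebras. The required identity says exactly that $\psi_*$ induces this extension, so Theorem \ref{thm:vN} applies.
\end{proof}

\section{Poissonian actions and their bases}

\subsection{Positivity preserving operators}

The next lemma is the key step.

\begin{lem}\label{lem:key}
If $W\in\Hh$ is nonnegative and $B\in\cB_\mu$, then
$$0\leq\Cov(W,P_B)\leq\EE W.$$
\end{lem}

\begin{proof}
We may assume $\mu(B)>0$. Let $A\in\cB_\mu$. By Lemma \ref{lem:renyi}, $P_{A\setminus B}$ is independent of $P_B$. Moreover $P_B$ is the sum of the independent Poisson variables $P_{A\cap B}$ and $P_{B\setminus A}$, so $P_{A\cap B}$ is binomial given $P_B$. Hence
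$$\EE[P_A\mid P_B]=\mu(A\setminus B)+\frac{\mu(A\cap B)}{\mu(B)}P_B.$$
By linearity and continuity, $\EE[\,\cdot\mid P_B]$ maps $\Hh$ into the plane spanned by $1$ and $P_B$. Write
$$\EE[W\mid P_B]=a+bP_B.$$
This variable is nonnegative, and $P_B$ takes each of the values $0,1,2,\dots$ with positive probability. So $a\geq0$ and $b\geq0$. Finally, $\Cov(W,P_B)=b\mu(B)$ and $\EE W=a+b\mu(B)$.
\end{proof}

\begin{prop}\label{prop:op}
Let $U$ be a unitary operator of $\Hh$ such that $U1=1$ and both $U$ and $U^{-1}$ preserve positivity. There is a unique $T\in\Aut(X,\cB,\mu)$ with $UP_A=P_{TA}$ for all $A\in\cB_\mu$.
\end{prop}

\begin{proof}
Since $U$ is unitary and fixes $1$, it preserves expectations and covariances. Fix $A\in\cB_\mu$ and write $UP_A=\mu(A)+I(f)$. By \eqref{eq:kernel} we have $\int f^2\,d\mu=\mu(A)$, and for all $B\in\cB_\mu$,
$$\int_Bf\,d\mu=\Cov(UP_A,P_B)=\Cov(U^{-1}P_B,P_A).$$
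Apply Lemma \ref{lem:key} to each of these two covariances:
$$0\leq\int_Bf\,d\mu\leq\min\{\mu(A),\mu(B)\}.$$
As $B$ is arbitrary, this gives
$$0\leq f\leq1\qquad\text{and}\qquad\int_Xf\,d\mu\leq\mu(A)=\int_Xf^2\,d\mu.$$
The nonnegative function $f-f^2$ therefore vanishes. So $f=1_{A'}$ for a set $A'$ of measure $\mu(A)$, which means that $UP_A=P_{A'}$.

By \eqref{eq:cov}, a set in $\cB_\mu$ is determined by its count. The same argument for $U^{-1}$ thus provides an inverse to $A\mapsto A'$. Also
$$\mu(A'\cap B')=\Cov(UP_A,UP_B)=\Cov(P_A,P_B)=\mu(A\cap B).$$
Lemma \ref{lem:vN} now gives $T$.
\end{proof}

\subsection{The correspondence}

For a set of infinite measure, both sides of \eqref{eq:base} equal $\infty$. After replacing $g$ by $g^{-1}$, that relation is therefore equivalent to
\begin{equation}\label{eq:base2}
P_A\circ S_g^{-1}=P_{T_gA}\qquad(g\in G,\ A\in\cB_\mu).
\end{equation}

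\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma \ref{lem:lift}, the only transformations satisfying \eqref{eq:base} are $S_g=(T_g)_*$. The uniqueness in that lemma gives $(\psi\circ\chi)_*=\psi_*\circ\chi_*$. Hence $g\mapsto S_g$ is a homomorphism, and an isomorphism $\psi$ between two base actions lifts to an isomorphism $\psi_*$ between their lifts. For a cylinder $E$ defined by $A_1,\dots,A_k$, \eqref{eq:base2} and \eqref{eq:cov} give
$$\PP(S_gE\triangle S_hE)\leq\sum_{i=1}^k\mu(T_gA_i\triangle T_hA_i).$$
Cylinders are dense, so $g\mapsto S_g$ is continuous. The action is Poissonian by \eqref{eq:base2}.

(2) and (3). Let $\mathbf U$ be a unital positivity preserving unitary representation on $\Hh$. As $U_g^{-1}=U_{g^{-1}}$, Proposition \ref{prop:op} yields unique transformations $T_g$ with
\begin{equation}\label{eq:UT}
U_gP_A=P_{T_gA}\qquad(A\in\cB_\mu).
\end{equation}
By uniqueness $g\mapsto T_g$ is a homomorphism. It is continuous because
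$$\mu(T_gA\triangle T_hA)=\|U_gP_A-U_hP_A\|_2^2.$$
Compare \eqref{eq:UT} with \eqref{eq:base2}: the Koopman representation of an action $\mathbf S$ restricts to $\mathbf U$ if and only if $\mathbf T$ is a base action of $\mathbf S$. By (1) there is exactly one such $\mathbf S$, which proves (3).

For (2), take for $\mathbf U$ the restriction to $\Hh$ of the Koopman representation of the given Poissonian action. It is unital and positivity preserving, so $\mathbf T$ is a base action. Every base action satisfies \eqref{eq:UT}, and hence equals $\mathbf T$.
\end{proof}

\subsection{Ergodicity and weak mixing}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Clearly (2) implies (1). If $A$ is invariant and $0<\mu(A)<\infty$, then $P_A$ is invariant and nonconstant, so (1) implies (3).

Assume (3). We first show that
\begin{equation}\label{eq:inf}
\inf_{g\in G}\mu(A\cap T_g^{-1}A)=0\qquad(A\in\cB_\mu).
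\end{equation}
The closed convex hull of $\{1_{T_g^{-1}A}:g\in G\}$ in $L^2(\mu)$ is invariant, so its unique element $f$ of least norm is invariant. For $t>0$ the set $\{|f|>t\}$ is invariant and has finite measure. Thus $f=0$, and the infimum in \eqref{eq:inf} is at most $\langle f,1_A\rangle=0$.

Let $\mathbf R:G\curvearrowright(Y,\nu)$ be an ergodic probability preserving action, and let $F\in L^2(\PP\otimes\nu)$ be invariant under $\mathbf S\times\mathbf R$. The function $y\mapsto\int F(\omega,y)\,d\PP(\omega)$ is invariant, hence constant. Subtracting this constant from $F$, we assume it is zero, and we show that $F=0$.

Given $\varepsilon>0$, choose a finite sum $F'=\sum_ju_j\otimes v_j$ with $\|F-F'\|_2<\varepsilon$, where
$$u_j=\phi_j(P_{B_1},\dots,P_{B_k}),\qquad B_i\in\cB_\mu,\qquad|\phi_j|\leq1,\qquad\EE u_j=0.$$
Put $A=\bigcup_iB_i$. Outside the event $\{P_{A\cap T_g^{-1}A}>0\}$, the function $u_j\circ S_g$ agrees with
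$$\phi_j\big(P_{(T_g^{-1}B_1)\setminus A},\dots,P_{(T_g^{-1}B_k)\setminus A}\big),$$
which is independent of each $u_l$. Consequently
$$|\langle u_l,u_j\circ S_g\rangle|\leq2\mu(A\cap T_g^{-1}A).$$
By \eqref{eq:inf}, there is a sequence of elements $g$ along which $\langle F',F'\circ(S_g\times R_g)\rangle\to0$, and so $\|F'-F'\circ(S_g\times R_g)\|_2\to\sqrt2\,\|F'\|_2$. These distances are at most $2\varepsilon$, since $F$ is invariant. Hence $\|F\|_2\leq(1+\sqrt2)\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{The spatial construction}

The Kuratowski \& Ryll-Nardzewski Selection Theorem \cite[Theorem (12.13)]{Kec} provides Borel maps $\theta_n:\mathbf F(X)\to X$, $n\geq1$, such that $\{\theta_n(F):n\geq1\}$ is a dense subset of $F$ whenever $F\neq\emptyset$. As in \cite{AR}, we count the selected points: put $\Xi_A(\emptyset)=0$ and
$$\Xi_A(F)=\#\big(A\cap\{\theta_n(F):n\geq1\}\big)\qquad(F\neq\emptyset).$$
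This is the number of $n$ with $\theta_n(F)\in A\setminus\{\theta_k(F):k<n\}$, so $\Xi_A$ is Borel. Every isolated point of $F$ is selected. In particular, $\Xi_A(F)=\#(A\cap F)$ when $F$ is discrete.

\begin{proof}[Proof of Theorem \ref{thm:spatial}]
(1) For open $O$ we have $\{\Xi_O=0\}=\{F:F\cap O=\emptyset\}$. These events form a $\pi$-system generating the Effros $\sigma$-algebra, and their probabilities must be $e^{-\mu(O)}$. This proves that $m$ is unique and that the process is generative.

For existence we use the usual sampling construction \cite[\S2.5]{Kin}. Partition $X$ into Borel sets $X_i$ of finite positive measure. Take independent variables $N_i$ of law $\Poiss(\mu(X_i))$ and $x_{ij}$ of law $\mu|_{X_i}/\mu(X_i)$, and set
$$Z=\{x_{ij}:1\leq j\leq N_i\}.$$
The $x_{ij}$ are a.s. distinct, since $\mu$ is non-atomic. Hence $\#(A\cap Z)$ is a sum of independent $\Poiss(\mu(A\cap X_i))$ variables, and has law $\Poiss(\mu(A))$. Cover $X$ by countably many open sets of finite measure. Almost surely each of them meets $Z$ in a finite set, so $Z$ is closed and discrete. The events $\{Z\cap O=\emptyset\}$ are measurable, so $Z$ has a law $m$ on $\mathbf F(X)$. This law is as required, because $\Xi_A(Z)=\#(A\cap Z)$.

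(2) The action on $\mathbf F(X)$ is Borel: for $O$ open and $F\neq\emptyset$, the set $T_gF$ meets $O$ if and only if $T_g\theta_n(F)\in O$ for some $n$. The set $T_gZ$ is closed and discrete whenever $Z$ is, so almost surely
$$\Xi_A(T_gZ)=\#(T_g^{-1}A\cap Z)=\Xi_{T_g^{-1}A}(Z).$$
By the uniqueness in (1), $T_gZ$ has law $m$. The displayed identity is then \eqref{eq:base}.
\end{proof}

\section{Spatial actions of diffeomorphism groups}

Following \cite{AR}, we suspend the Maharam extension of the action on $M$. There, freeness is obtained from an infinite product, by a theorem of Kechris, Malicki, Panagiotopoulos \& Zielinski \cite{KMPZ}. We use instead the standard device of attaching a random label to each point.

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Fix a Riemannian volume on $M$, and let $J_g(x)>0$ be the corresponding Jacobian of $g\in G=\mathrm{Diff}^r(M)$ at $x$. Equip $X=M\times(0,\infty)\times[0,1]$ with the product $\mu$ of the volume and two Lebesgue measures. Then
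$$T_g(x,t,s)=\big(g(x),\,t/J_g(x),\,s\big)$$
is a continuous action preserving the locally finite measure $\mu$. Theorem \ref{thm:spatial} gives a spatial Poissonian action on $(\mathbf F(X),m)$.

Suppose $A\in\cB_\mu$ is invariant. The projection of $\mu|_A$ to $M$ is a finite $G$-invariant measure. In a chart diffeomorphic to $\RR^d$, compactly supported diffeomorphisms carry the unit ball onto infinitely many pairwise disjoint translates of it. So the projected measure vanishes near every point, and $\mu(A)=0$. By Theorem \ref{thm:erg} the action is weakly mixing.

Let $Y$ consist of the closed sets whose isolated points have pairwise distinct labels $s$ and project onto a dense subset of $M$. This set is invariant. It is Borel, because the isolated points of a nonempty $F$ are those $\theta_n(F)$ that are isolated in $\{\theta_k(F):k\geq1\}$. It is also conull. Indeed, $Z$ is a.s. discrete, and the labels of the $x_{ij}$ are independent with non-atomic laws. Moreover $Z$ a.s. meets $O\times(0,\infty)\times[0,1]$ for each nonempty $O$ in a countable base of $M$, since these sets have infinite measure.

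If $F\in Y$ and $T_gF=F$, then $T_g$ permutes the isolated points of $F$ and preserves their labels, so it fixes each of them. Thus $g$ fixes a dense subset of $M$, and is the identity. The restriction of the action to $Y$ is therefore free.
\end{proof}

\end{document}
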